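\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\d{\partial}
\def\f{\frac}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}

\begin{document}
\title{A short route from bi-flat $F$-manifolds\\ to Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorenzoni showed that semisimple bi-flat $F$-manifolds correspond to
homogeneous solutions of the Darboux-Egorov system, and that in dimension three
this system is equivalent to the sigma form of the general Painlev\'e VI
equation. We give a short self-contained proof of both statements. One
commutator computation treats the two connections together. The rotation
coefficients are recovered from a Painlev\'e transcendent by uniqueness for a
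Cauchy problem, and the sigma form is reached by completing a square. We also
determine which affine solutions of the sigma form come from the
Darboux-Egorov system.
\end{abstract}

\section{Introduction}

A semisimple \emph{bi-flat} $F$-manifold
$(M,\nabla^{(1)},\nabla^{(2)},\circ,*,e,E)$ carries two flat torsionless
connections, two products and two distinguished vector fields \cite{AL,L}. As in
\cite{L}, we assume that the eigenvalues $u^1,\dots,u^n$ of $E\circ$ are
canonical coordinates; they are nonzero. With $\d_i=\d/\d u^i$, the axioms other
than flatness become:
\begin{itemize}
\item the products have structure constants $c^i_{jk}=\delta^i_j\delta^i_k$ and
$c^{*i}_{jk}=\delta^i_j\delta^i_k/u^i$, and units $e=\sum_i\d_i$ and
$E=\sum_iu^i\d_i$;
\item $\nabla^{(1)}_lc^i_{jk}$ and $\nabla^{(2)}_lc^{*i}_{jk}$ are symmetric in
$l,j$;
\item $\nabla^{(1)}e=\nabla^{(2)}E=0$;
\item the exterior covariant derivatives $d_{\nabla^{(1)}}$ and
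$d_{\nabla^{(2)}}$ agree on $X\circ$ for every vector field $X$.
\end{itemize}

Fix constants $d_1,\dots,d_n$ and put $d_{ij}=d_i-d_j$. The homogeneous
Darboux-Egorov system for the rotation coefficients $\beta_{ij}$ ($i\ne j$) is
\begin{align}
&\d_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct}),\label{ED1}\\
&e(\beta_{ij})=0,\qquad E(\beta_{ij})=(d_{ij}-1)\beta_{ij},\label{ED2}
\end{align}
and the associated linear system for the Lam\'e coefficients $H_i$ is
\begin{align}
&\d_jH_i=\beta_{ij}H_j\quad(j\ne i),\qquad e(H_i)=0,\label{L1}\\
&E(H_i)=d_iH_i.\label{L2}
\end{align}
The main result of Lorenzoni's paper \cite{L} has two halves. Solutions of
\eqref{ED1}--\eqref{L2} give all the manifolds above (Theorems 2.1 and 2.2
there). For $n=3$ the system (\ref{ED1},\ref{ED2}) is equivalent to the sigma
form of Painlev\'e VI with arbitrary parameters (Theorem 4.1 there). We prove
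all three theorems, using only the basic existence and uniqueness theorems for
differential equations.

For equal degrees $d_i$, the first half goes back to Arsie and Lorenzoni
\cite{AL}, who compute the two Riemann tensors component by component. Later
work reduces flatness to Tsarev's conditions together with invariance along the
unit \cite{AL-multi,ABLR2}, and the flatness of $\nabla^{(2)}$ to the linearity
of $E$ \cite{AL-refl}. We borrow from this work the special role of the unit.
Rescaling the canonical frame by the $H_i$ is Dubrovin's idea \cite{Du}; for
flat $F$-manifolds it appears in \cite{AL,ABLR1}, and in \cite{ABLR1} the $H_i$
are obtained from the diagonal of the connection matrix, as they are below. Our
simplification is to compute each row of the curvature in its own frame. Then
$\nabla^{(1)}$ and $\nabla^{(2)}$ are handled by the same two formulas, whose
coefficients are the equations (\ref{ED1},\ref{ED2}) themselves.

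The link with Painlev\'e VI has been established through isomonodromic
deformations \cite{Ha,Ma,KK,KMS,DG} and by direct elimination
\cite{CGM,AVdL,AL,L}. The closest works are \cite{AVdL} and \cite{L}. The
passage from the rotation coefficients to a scalar equation is due to Aratyn and
van de Leur \cite{AVdL}, and we follow it. They also express the Painlev\'e
parameters through the eigenvalues and diagonal entries of a $3\times3$ matrix.
What we change are the two long steps of \cite{L}. The converse is proved there
by substituting six exponentials of integrals into the system and matching their
constants. Here it follows from a closed system for five monomials, with nothing
to integrate. The sigma form is identified there by expanding and comparing
coefficients. Here it comes out already factorized.

Two details of \cite[Theorem 4.1]{L} have to be amended. The converse fails for
some affine solutions of the scalar equation, and we say exactly for which. Also,
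the quartic giving the parameters contains two misprints (Remark
\ref{compare}). Equation numbers in \cite{L} refer to its arXiv version.

Section 2 deals with the correspondence in any dimension and Section 3 with
Painlev\'e VI. Section 4 gives two examples with affine solutions. All
statements are local and all functions are holomorphic; Section 2 is also valid
for smooth real data.

\section{The Darboux-Egorov system and the two connections}

Let $Z$ stand for either $e$ or $E$, and let $\nu=0$ or $\nu=1$ accordingly, so
that $\d_jZ^i=\nu\delta^i_j$ and $[Z,\d_j]=-\nu\d_j$. Given functions $a_{ij}$
($i\neq j$), let $\nabla^Z$ be the torsionless connection with
\begin{equation}\label{conn}
\Gamma^i_{jk}=0,\qquad \Gamma^i_{ij}=a_{ij},\qquad
\Gamma^i_{jj}=-\f{Z^i}{Z^j}a_{ij},\qquad
\Gamma^i_{ii}=-\f1{Z^i}\Big(\nu+\sum_{l\ne i}Z^la_{il}\Big),
\end{equation}
where $i,j,k$ are distinct. These are the natural connection ($Z=e$) and the
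dual connection ($Z=E$) of \cite{L}.

We first recall why \emph{the axioms other than flatness say precisely that
$\nabla^{(1)}=\nabla^e$ and $\nabla^{(2)}=\nabla^E$, with the same $a_{ij}$}.
The symmetry of $\nabla_lc^i_{jk}$ reads
$\Gamma^i_{lk}(\delta^j_k-\delta^i_j)=\Gamma^i_{jk}(\delta^l_k-\delta^i_l)$,
which amounts to $\Gamma^i_{jk}=0$ and $\Gamma^i_{jj}=-\Gamma^i_{ij}$ for
distinct indices. The condition $\nabla e=0$ then fixes $\Gamma^i_{ii}$, and we
get \eqref{conn} with $Z=e$. The same argument applies to $(*,E)$ in the
coordinates $\ln u^i$, where the Christoffel symbols are
$u^ju^k\Gamma^i_{jk}/u^i+\delta^i_j\delta^i_k$, and gives \eqref{conn} with
$Z=E$. Finally, $(d_{\nabla^{(1)}}-d_{\nabla^{(2)}})(X\circ)$ has components
$(\Gamma^{(1)i}_{jk}-\Gamma^{(2)i}_{jk})(X^k-X^j)$, so the last axiom says that
the two families $a_{ij}$ coincide.

Only flatness is therefore at stake. For each fixed $i$, the fields $Z$ and
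$\d_j$ ($j\ne i$) form a frame. Hence, for any functions $\beta_{ij}$ and
constants $\mu_i$, the formulas
\begin{equation}\label{D}
(\cD_j\psi)_i=\d_j\psi_i-\beta_{ij}\psi_j\quad(j\ne i),\qquad
(\cD_Z\psi)_i=Z(\psi_i)-\mu_i\psi_i
\end{equation}
define a connection $\cD$ on column vectors $\psi=(\psi_1,\dots,\psi_n)$.

\begin{lemma}\label{flat}
$\cD$ is flat if and only if \eqref{ED1} holds and
$Z(\beta_{ij})=(\mu_i-\mu_j-\nu)\beta_{ij}$.
\end{lemma}

\begin{proof}
We evaluate the $i$-th row of the curvature $\cR$ on the $i$-th frame. For
distinct $i,j,k$, formulas \eqref{D} give
\begin{align*}
(\cD_k\cD_j\psi)_i&=\d_k(\d_j\psi_i-\beta_{ij}\psi_j)
 -\beta_{ik}(\d_j\psi_k-\beta_{kj}\psi_j),\\
(\cD_Z\cD_j\psi)_i&=(Z-\mu_i)(\d_j\psi_i-\beta_{ij}\psi_j),\\
(\cD_j\cD_Z\psi)_i&=\d_j(Z-\mu_i)\psi_i-\beta_{ij}(Z-\mu_j)\psi_j.
\end{align*}
Since $\cR(\d_j,\d_k)=[\cD_j,\cD_k]$ and
$\cR(Z,\d_j)=[\cD_Z,\cD_j]+\nu\cD_j$, we obtain
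\begin{align*}
(\cR(\d_j,\d_k)\psi)_i&=(\d_k\beta_{ij}-\beta_{ik}\beta_{kj})\psi_j
 -(\d_j\beta_{ik}-\beta_{ij}\beta_{jk})\psi_k,\\
(\cR(Z,\d_j)\psi)_i&=-\big(Z(\beta_{ij})-(\mu_i-\mu_j-\nu)\beta_{ij}\big)\psi_j.
\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{direct}
Let $(\beta_{ij},H_i)$ solve \eqref{ED1}--\eqref{L2}, with $H_i\neq0$, and put
$a_{ij}=\beta_{ij}H_j/H_i$. Then $(M,\nabla^e,\nabla^E,\circ,*,e,E)$ is a
semisimple bi-flat $F$-manifold.
\end{theorem}

\begin{proof}
By (\ref{L1},\ref{L2}) we have $a_{ij}=\d_j\ln H_i$ and $Z(H_i)=\mu_iH_i$,
where $\mu_i=0$ for $Z=e$ and $\mu_i=d_i$ for $Z=E$. From \eqref{conn},
\[
(\nabla^Z_jX)^i=\d_jX^i+a_{ij}\Big(X^i-\f{Z^i}{Z^j}X^j\Big)\qquad(j\ne i).
\]
Since $\nabla^Z$ is torsionless and $Z$ is parallel,
$(\nabla^Z_ZX)^i=[Z,X]^i=Z(X^i)-\nu X^i$. Multiplied by $H_i/Z^i$, these two
expressions become \eqref{D} for
\begin{equation}\label{gauge}
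\psi_i=H_iX^i/Z^i.
\end{equation}
So $\nabla^Z$ is $\cD$ in another trivialization. By Lemma \ref{flat}, the
flatness of both connections is equivalent to (\ref{ED1},\ref{ED2}).
\end{proof}

To reverse the construction it is enough to find the $H_i$.

\begin{theorem}\label{inverse}
Every semisimple bi-flat $F$-manifold on which the eigenvalues of $E\circ$ are
canonical coordinates arises locally as in Theorem \ref{direct}, for suitable
constants $d_i$.
\end{theorem}

\begin{proof}
Let $\omega^i_j=\sum_k\Gamma^i_{kj}du^k$ be the connection forms of $\nabla^Z$.
For $j\ne i$,
\[
\omega^i_j=a_{ij}Z^i\Big(\f{du^i}{Z^i}-\f{du^j}{Z^j}\Big),
\]
so $\omega^i_j\wedge\omega^j_i=0$. Flatness then gives $d\omega^i_i=0$ for each
$i$ and for both connections. For $Z=e$ we may thus write
\[
\omega^i_i=\sum_{j\ne i}a_{ij}(du^j-du^i)=d\ln H_i,
\]
which is \eqref{L1} with $\beta_{ij}=a_{ij}H_i/H_j$. Put $d_i=E(\ln H_i)$. By
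\eqref{conn}, the form $\omega^i_i$ for $Z=E$ equals
$d\ln H_i-(1+d_i)\,du^i/u^i$. It is closed, so $\d_jd_i=0$ for $j\ne i$.
Moreover $e(d_i)=0$, because $[e,E]=e$ and $e(H_i)=0$. Hence $d_i$ is constant
and \eqref{L2} holds. Now \eqref{gauge} identifies each of the two flat
connections with the corresponding $\cD$, and Lemma \ref{flat} gives
(\ref{ED1},\ref{ED2}).
\end{proof}

\begin{remark}\label{V}
The lemma also yields the criterion of \cite{Du,L} for the existence of Lam\'e
coefficients. Assume (\ref{ED1},\ref{ED2}). Solutions of \eqref{L1} are the
parallel sections of the flat connection $\cD$ with $Z=e$, $\mu_i=0$, so their
value at one point can be prescribed freely. The operator
$H_i\mapsto(E-d_i)H_i$ preserves them, since
\[
\d_j(E-d_i)H_i=(E+1-d_i)(\beta_{ij}H_j)=\beta_{ij}(E-d_j)H_j\qquad(j\neq i)
\]
and $[e,E]=e$. By \eqref{L1} it acts on them as the matrix $V$ with
$V_{ii}=-d_i$ and $V_{ij}=(u^j-u^i)\beta_{ij}$. So the solutions of
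(\ref{L1},\ref{L2}) correspond to the kernel of $V$ at any one point.
\end{remark}

\section{The case $n=3$ and Painlev\'e VI}

Let $n=3$ and let the $u^i$ be distinct. Put $h=u^2-u^1$ and $z=(u^3-u^1)/h$.
Equations \eqref{ED2} express translation invariance and homogeneity, so their
general solution is
\[
\beta_{ij}=\f{h^{d_{ij}}F_{ij}(z)}{u^j-u^i},\qquad
\beta_{ji}=\f{h^{d_{ji}}F_{ji}(z)}{u^j-u^i}\qquad(i<j).
\]
Both sides of \eqref{ED1} are translation invariant and homogeneous of the same
degree, so it suffices to impose it on the line $u=(0,1,z)$. There
$\d_3=d/dz$, $\d_2=E-z\d_3$ and $\d_1=e-E+(z-1)\d_3$, and \eqref{ED1} becomes
\begin{equation}\label{six}
\begin{aligned}
F_{12}'&=\f{F_{13}F_{32}}{z(z-1)},&
F_{21}'&=\f{F_{23}F_{31}}{z(z-1)},\\
F_{13}'&=-\f{F_{12}F_{23}}{z-1}+\f{d_{13}}{z}F_{13},\qquad&
F_{31}'&=-\f{F_{32}F_{21}}{z-1}-\f{d_{13}}{z}F_{31},\\
F_{23}'&=\f{F_{21}F_{13}}{z}+\f{d_{23}}{z-1}F_{23},&
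F_{32}'&=\f{F_{31}F_{12}}{z}-\f{d_{23}}{z-1}F_{32}.
\end{aligned}
\end{equation}
This system is invariant under the \emph{rescalings}
$F_{ij}\mapsto k_iF_{ij}/k_j$ by nonzero constants. The monomials
\begin{equation}\label{mon}
\begin{gathered}
g_0=F_{12}F_{21},\qquad g_1=F_{13}F_{31},\qquad g_2=F_{23}F_{32},\\
T_+=F_{12}F_{23}F_{31},\qquad T_-=F_{21}F_{13}F_{32}
\end{gathered}
\end{equation}
are unchanged by rescalings and satisfy $T_+T_-=g_0g_1g_2$.

By the \emph{sigma form of Painlev\'e VI} \cite{JM,Ok} we mean the equation
\begin{equation}\label{sigma}
\big(z(z-1)\sigma''\big)^2+\f1{\sigma'}\Big[
\big(\sigma'(2\sigma-(2z-1)\sigma')+v_1v_2v_3v_4\big)^2
-\prod_{k=1}^4(\sigma'+v_k^2)\Big]=0.
\end{equation}
The bracket is divisible by $\sigma'$, so the left-hand side is a polynomial in
$\sigma,\sigma',\sigma''$. Written out, it is equation (4.5) of \cite{L}.

\begin{theorem}\label{PVI}
Given constants $R^2,D$ and a function $f(z)$, set
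\begin{equation}\label{gf}
\begin{gathered}
g_0=f',\qquad g_1=f-zf'-\f{R^2}2,\qquad g_2=(z-1)f'-f-\f{R^2}2,\\
\varphi=D-d_{23}g_1-d_{13}g_2.
\end{gathered}
\end{equation}
System \eqref{six} is equivalent to the equation
\begin{equation}\label{feq}
\big(z(z-1)f''\big)^2=4g_0g_1g_2+\varphi^2
\end{equation}
in the following sense.
\begin{enumerate}
\item[(i)] For every solution of \eqref{six} there are unique $R^2$, $D$ and $f$
such that the monomials \eqref{mon} satisfy \eqref{gf} and $T_+-T_-=\varphi$.
This $f$ solves \eqref{feq}.
\item[(ii)] For any $R^2,D$, every solution of \eqref{feq} with $f''\not\equiv0$
is obtained in this way, near any point $z_0\neq0,1$ of its domain, from a
solution of \eqref{six} that is unique up to rescaling. A solution with
$f''\equiv0$ is obtained if and only if
\begin{equation}\label{affine}
2g_0(g_1-g_2)+d_{21}\varphi=0,\qquad 2g_1(g_2-g_0)+d_{13}\varphi=0.
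\end{equation}
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] The substitution $f=\sigma+\f14d_{21}^2z-\f14d_{21}d_{23}$ turns
\eqref{feq} into \eqref{sigma}, where $v_4=\f12d_{21}$ and $v_1,v_2,v_3$ are the
roots of
\[
\chi(\lambda)=(\lambda-\gamma)(\lambda^2-\rho)-D,\qquad
\gamma=-\tfrac12(d_{13}+d_{23}),\quad\rho=R^2+v_4^2.
\]
All values of $(v_1,v_2,v_3,v_4)$ occur.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
S=T_++T_-,\qquad\kappa=\f{d_{23}}{z-1}-\f{d_{13}}z,\qquad
Q=\f{g_1g_2}{z(z-1)}-\f{g_0g_2}{z-1}+\f{g_0g_1}{z}.
\]
By the Leibniz rule, \eqref{six} implies a closed system for the five monomials:
\begin{gather}
g_0'=\f S{z(z-1)},\qquad g_1'=-\f S{z-1},\qquad g_2'=\f Sz,\label{five1}\\
T_\pm'=Q\pm\kappa T_\pm.\label{five2}
\end{gather}
Note that \eqref{five1} alone gives
\begin{equation}\label{aux}
(d_{23}g_1+d_{13}g_2)'=-\kappa S,\qquad (g_0g_1g_2)'=QS.
\end{equation}

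\medskip\noindent(i) By (\ref{five1}--\ref{aux}), the quantities
\[
R^2=-(g_0+g_1+g_2),\qquad D=T_+-T_-+d_{23}g_1+d_{13}g_2
\]
are constant. The function $f=g_1+zg_0+R^2/2$ has derivative $g_0$, because
$g_1'=-zg_0'$. Thus \eqref{gf} holds, and these choices are forced. Since
$S=z(z-1)f''$, equation \eqref{feq} is the identity
$(T_++T_-)^2=4T_+T_-+(T_+-T_-)^2$.

\medskip\noindent(ii) Given a solution $f$, define $g_0,g_1,g_2,\varphi$ by
\eqref{gf} and put
\[
T_\pm=\tfrac12\big(z(z-1)f''\pm\varphi\big).
\]
Then \eqref{five1} holds identically, and \eqref{feq} says that
$T_+T_-=g_0g_1g_2$. The two expressions $T_\pm'-Q\mp\kappa T_\pm$ differ by
$\varphi'-\kappa S$, which is zero by \eqref{aux}. Call their common value
$\Delta$. Then
\[
0=(T_+T_--g_0g_1g_2)'=(\Delta+Q)S-QS=\Delta S.
\]
If $f''\not\equiv0$, it follows that $\Delta=0$. If $f''\equiv0$, then $g_k$ and
$T_\pm=\pm\varphi/2$ are constant, and $-2z(z-1)\Delta=z(z-1)(2Q+\kappa\varphi)$
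is the linear polynomial whose two coefficients appear in \eqref{affine}. So
\eqref{affine} is necessary in this case, and in both cases of the statement the
five functions solve (\ref{five1},\ref{five2}).

Now choose numbers $F_{ij}(z_0)$ whose monomials are the values of these five
functions at $z_0$. If $T_+(z_0)\ne0$, take
\begin{equation}\label{init}
F_{23}=F_{31}=1,\quad F_{12}=T_+,\quad F_{21}=g_0/T_+,\quad
F_{13}=g_1,\quad F_{32}=g_2.
\end{equation}
If $T_-(z_0)\ne0$, do the same with indices transposed and $T_-$ in place of
$T_+$. If both vanish, then so does some $g_k(z_0)$: set both of its factors
equal to zero and factor the other two arbitrarily. Solve \eqref{six} with these
initial data. The monomials of the solution satisfy
(\ref{five1},\ref{five2}) and agree with our five functions at $z_0$, hence
identically. So this solution gives back $R^2$, $D$ and $f$.

If $f''\not\equiv0$, there is a nearby point where $S\ne0$. There any admissible
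initial data can be rescaled to \eqref{init} or its transposed version, which
proves uniqueness.

\medskip\noindent(iii) Put $s=\sigma'$, so that $g_0=s+v_4^2$, and let
\[
m=g_1+g_2=-s-\rho,\qquad t=g_1-g_2,\qquad\ell=D+\gamma m.
\]
Then $4g_1g_2=m^2-t^2$ and $\varphi=\ell-v_4t$. The right-hand side of
\eqref{feq} is therefore $(s+v_4^2)m^2+\ell^2-2v_4\ell t-st^2$, and completing
the square in $t$ gives
\begin{equation}\label{square}
s\,(4g_0g_1g_2+\varphi^2)=(s+v_4^2)(\ell^2+sm^2)-(st+v_4\ell)^2.
\end{equation}
For $s=-\lambda^2$ we have $\chi(\pm\lambda)=\pm\lambda m-\ell$. Hence
\[
\ell^2+sm^2=\chi(\lambda)\chi(-\lambda)=\prod_{k=1}^3(s+v_k^2),\qquad
\ell=-\chi(0)-\gamma s=v_1v_2v_3-\gamma s.
\]
As $d_{23}=v_4-\gamma$, the substitution reads
$f=\sigma+v_4^2z-\f12v_4(v_4-\gamma)$. Thus
$t=2f-(2z-1)f'=2\sigma-(2z-1)s+\gamma v_4$, and
\[
st+v_4\ell=s\big(2\sigma-(2z-1)s\big)+v_1v_2v_3v_4.
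\]
So the right-hand side of \eqref{square} is minus the bracket in \eqref{sigma}.
This is an identity of polynomials in $z,\sigma,s$, and we may divide it by $s$.
Since $f''=\sigma''$, equations \eqref{feq} and \eqref{sigma} coincide. Finally,
$v_4,\gamma,\rho,D$ can be chosen independently, so $v_4$ is arbitrary and
$\chi$ is an arbitrary monic cubic.
\end{proof}

Combining the two sections, we get the parametrization of the manifolds.

\begin{corollary}
A three-dimensional bi-flat $F$-manifold as in Theorem \ref{inverse} determines
a solution of \eqref{sigma} near any point with distinct $u^i$. For arbitrary
$v_1,\dots,v_4$, every non-affine solution of \eqref{sigma} comes, near a
generic point, from such a manifold.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{inverse} and \ref{PVI}. For the
second, Theorem \ref{PVI} provides the $\beta_{ij}$, and we need the $H_i$. The
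matrix $V$ of Remark \ref{V} has
\[
\det V=-d_1d_2d_3-d_3g_0-d_2g_1-d_1g_2-T_++T_-
=\chi\big(-\tfrac12(d_1+d_2)\big).
\]
Adding a constant to all the $d_i$ changes neither \eqref{ED2} nor $\chi$, so we
can arrange $\det V=0$. Then (\ref{L1},\ref{L2}) has a nonzero solution. As
$f''\not\equiv0$, no $g_k$ is constant, so no $\beta_{ij}$ vanishes identically.
By \eqref{L1}, no $H_i$ does either. Theorem \ref{direct} now applies on a dense
open set.
\end{proof}

\begin{remark}\label{compare}
The formulas of \cite{L} are not needed above, but they are easily recovered.
With $y=zf'-f$ one has
\[
4g_1g_2=R^4+2R^2f'+4yf'-4y^2,\qquad
\varphi=D-\gamma R^2+d_{21}y+d_{13}f',
\]
so \eqref{feq} is equation (4.3) of \cite{L}. The explicit expressions for the
$F_{ij}$ given there result from integrating
$F_{12}'/F_{12}=T_-/(z(z-1)g_0)$ and its five analogues. By the proof of (iii),
the quartic with roots $v_k^2$ is
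\[
(\lambda-v_4^2)\Big[\lambda(\lambda-\rho)^2-\big(D+\gamma(\lambda-\rho)\big)^2\Big].
\]
Writing $p=v_1v_2v_3=D-\gamma\rho$, the elementary symmetric functions of the
$v_k^2$ are thus
\[
2\rho+\gamma^2+v_4^2,\qquad \rho^2-2\gamma p+v_4^2(2\rho+\gamma^2),\qquad
p^2+v_4^2(\rho^2-2\gamma p),\qquad v_4^2p^2.
\]
They agree with equation (4.4) of \cite{L}. They also agree with the quartic
(4.6) of \cite{L} after two corrections. The coefficient of $-\lambda^3$ should
be $2R^2+d_{13}^2+d_{21}d_{23}$, and the $R^4$ term in the coefficient of
$-\lambda$ should have a plus sign.
\end{remark}

\section{Two examples with affine $f$}

Condition \eqref{affine} cannot be dropped. Take $d_1=d_2=d_3$, $D=0$ and
$R\ne0$. Then $f=0$ solves \eqref{feq}, with $g_0=0$ and $g_1=g_2=-R^2/2$. A
corresponding solution of \eqref{six} would have $F_{12}\equiv0$ or
$F_{21}\equiv0$, with $F_{13},F_{31},F_{23},F_{32}$ all nonzero. This
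contradicts the first line of \eqref{six}.

On the other hand, affine solutions should not be discarded. The generalized
$\epsilon$-system of \cite[Section 5]{L} has $a_{ij}=\epsilon_j/(u^i-u^j)$ and
$d_{ij}=\epsilon_i-\epsilon_j$. The factors $H_i/H_j$ cancel in the monomials
\eqref{mon}, and for $n=3$ we find
\[
g_0=-\epsilon_1\epsilon_2,\qquad g_1=-\epsilon_1\epsilon_3,\qquad
g_2=-\epsilon_2\epsilon_3,\qquad T_\pm=\pm\epsilon_1\epsilon_2\epsilon_3.
\]
So $f$ is affine, and \eqref{affine} holds with
$\varphi=2\epsilon_1\epsilon_2\epsilon_3$.

\end{document}
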